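# A short proof of the generalized Stolarsky principle and of the moment formulas for permutation p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Basu, Zhao and Owen proved a location-weighted Stolarsky invariance principle and computed the conditional mean and second moment of a two-sample permutation p-value. We prove both results at full strength. The principle is one application of Fubini's theorem. It holds for any finite measure on caps, so the conditional case needs no limiting argument. The moment formula follows from sliding one arc of a circle past another. This replaces a nine-case formula by a single integral of an elementary function.

## 1. Statements

Result numbers in [1] refer to its arXiv version. Its main result has two parts: the invariance principle (Theorem 7, with limiting form Theorem 8) and the explicit moments (Theorems 5 and 6, evaluated by Lemmas 2 and 3). We prove both.

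Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$. For points $x_0,\dots,x_{N-1}\in\mathbb S^d$ and $t\in[-1,1]$, put

$$C(z,t)=\{x\in\mathbb S^d:\langle x,z\rangle\ge t\},\qquad p(z,t)=\frac1N\sum_k \mathbf 1_{C(z,t)}(x_k).$$

### The invariance principle

**Theorem A.** Let $\lambda$ be a finite Borel measure on $\mathbb S^d\times[-1,1]$, and let

$$K(x,y)=\int \mathbf 1_{C(z,t)}(x)\,\mathbf 1_{C(z,t)}(y)\,d\lambda(z,t).$$

Then $K$ is a reproducing kernel, and

$$\int\big(\sigma(C(z,t))-p(z,t)\big)^2d\lambda=\frac1{N^2}\sum_{k,l}K(x_k,x_l)+\iint K\,d\sigma\,d\sigma-\frac2N\sum_k\int K(x,x_k)\,d\sigma(x),\tag{1}$$

$$\int p(z,t)^2\,d\lambda=\frac1{N^2}\sum_{k,l}K(x_k,x_l).\tag{2}$$

Theorem 7 of [1] is the case $d\lambda=v(t)\,h(\langle z,x'\rangle)\,d\sigma(z)\,dt$, where $x'\in\mathbb S^d$ and $v,h\in L_2[-1,1]$ are positive.

### The moments

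Let $m_0,m_1\ge1$, $n=m_0+m_1$, $\underline m=\min(m_0,m_1)$ and $d=n-2$. Assume $d\ge2$; Section 6 covers $d=1$. Take the $x_k$ to be the $N=\binom n{m_1}$ vectors

$$x_k=\sqrt{\frac{n}{m_0m_1}}\Big(\mathbf 1_{A_k}-\frac{m_1}{n}\mathbf 1\Big),\qquad A_k\subset\{1,\dots,n\},\quad |A_k|=m_1.$$

They lie on the unit sphere $\mathbb S^d$ of the hyperplane $\mathbf 1^\perp$. The *swap distance* between $x_k$ and $x_l$ is $r=\frac12|A_k\triangle A_l|$, and

$$\langle x_k,x_l\rangle=u_r:=1-\frac{rn}{m_0m_1}.$$

Fix an index $c$ and numbers $\rho,t\in[-1,1]$, called $\tilde\rho,\hat\rho$ in [1]. Reference distribution 2 of [1] is the law of

$$Y=\rho\,x_c+\sqrt{1-\rho^2}\;U,$$

where $U$ is uniform on the unit sphere of $\{\mathbf 1,x_c\}^\perp\cong\mathbb R^d$.

Put $\kappa_r=\sqrt{1-u_r^2}$ and

$$\alpha_r=\frac{t-\rho u_r}{\kappa_r\sqrt{1-\rho^2}},\qquad \theta(r,s,w)=\arccos\frac{u_w-u_ru_s}{\kappa_r\kappa_s}.$$

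If the first denominator is zero, set $\alpha_r=-2$ when $t\le\rho u_r$ and $\alpha_r=2$ otherwise. If the second is zero, set $\theta=\pi$.

Let $Q(\alpha)=\Pr(U_1\ge\alpha)$ be the volume of one cap, where $U_1$ is a coordinate of $U$ in $\mathbb R^d$. Let $G(q)=(1-q)^{d/2-1}$ for $0\le q<1$ and $G(q)=0$ for $q\ge1$. Define

$$F(\alpha,\beta,\theta)=\big(Q(\alpha)+Q(\beta)-1\big)_++\frac1{2\pi}\int_\theta^\pi G\!\left(\frac{\alpha^2+\beta^2-2\alpha\beta\cos\varphi}{\sin^2\varphi}\right)d\varphi,$$

$$M_m(r,s,i)=\frac{m!}{i!\,(r-i)!\,(s-i)!\,(m-r-s+i)!}.$$

**Theorem B.** For all $\rho,t\in[-1,1]$,

$$\mathbb E\,p(Y,t)=\frac1N\sum_{r=0}^{\underline m}\binom{m_0}r\binom{m_1}rQ(\alpha_r),\tag{3}$$

$$\mathbb E\,p(Y,t)^2=\frac1{N^2}\sum_{r,s=0}^{\underline m}\sum_{i,j}M_{m_0}(r,s,i)\,M_{m_1}(r,s,j)\,F\big(\alpha_r,\alpha_s,\theta(r,s,r+s-i-j)\big).\tag{4}$$

The inner sum is over the integers $i,j$ for which all factorials have nonnegative arguments.

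## 2. Previous work and what is new

**Invariance.** Stolarsky [2] proved the unweighted principle. Brauchart and Dick [3] gave a proof by reproducing kernel Hilbert spaces and allowed a weight on the height $t$.

The simplest proof I know of the classical principle is that of Bilyk, Dai and Matzke [4], found independently in probabilistic form in [1]. It expands the square and evaluates the terms using rotation invariance. Skriganov [5] argues similarly on distance-invariant spaces. These results average the cap centres against the invariant measure, so they do not include a location weight.

A general principle for kernels that admit an invariant measure is in [6]. Signed measures and Fubini's theorem are used for invariant kernels in [7].

The only proof of the location-weighted statement that I know is in [1]. It constructs a Hilbert space of functions, identifies its inner product, and computes the norm of an error representer in two ways.

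**Moments.** The only derivation I know is again in [1]. Its authors observe that the second moment is a sum of pair probabilities (their Proposition 1). The work lies in evaluating that sum. They use two successive projections, obtain a formula with nine cases, and split the sum into four parts.

**What is new.** The contribution is the shorter proof and the uniform formula (4).

| Step | In [1] | Here |
|---|---|---|
| Weighted principle | Hilbert space and two norm computations | One exchange of integrals |
| Fixed height and latitude | Seven limit lemmas, four small parameters | A choice of $\lambda$ |
| Pair probability | Nine cases; in general an integral of an incomplete beta function | One formula with an elementary integrand |
| Second moment | Four separate contributions | One sum |
| Different pair integrands | $O(\underline m^3)$ | $O(\underline m^2)$ |

The last row holds because the third swap distance enters (4) only through a limit of integration.

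**Credit for the ingredients.** The Fubini step is the familiar squaring-out idea of [4, 5], applied without symmetry. I do not claim that device as new. The subset count is that of [1], with zero distances allowed.

The lemma in Section 4 is the spherical counterpart of the Sheppard–Plackett formula for Gaussian probabilities [8, 9] and of Genz's version for the $t$ distribution [10]. Projecting two caps onto a plane is also a known technique; see, for example, [11].

The only research result used below is the Moore–Aronszajn theorem [12], which [1] also uses: *every symmetric positive semidefinite real kernel is the reproducing kernel of a Hilbert space of functions.* It justifies the words "reproducing kernel" and plays no part in (1)–(4).

## 3. Proof of Theorem A

Let $\nu$ be a finite signed Borel measure on $\mathbb S^d$. The function $\mathbf 1_{C(z,t)}(x)\mathbf 1_{C(z,t)}(y)$ is the indicator of a closed set, so it is bounded and Borel. Integrating it against $\nu\otimes\nu\otimes\lambda$ in the two orders gives

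$$\int\nu(C(z,t))^2\,d\lambda(z,t)=\iint K(x,y)\,d\nu(x)\,d\nu(y).$$

Taking $\nu=\sigma-\frac1N\sum_k\delta_{x_k}$ gives (1). Taking $\nu=\frac1N\sum_k\delta_{x_k}$ gives (2). Taking an arbitrary finitely supported $\nu$ shows that the symmetric kernel $K$ is positive semidefinite. ∎

## 4. Two caps

**Lemma.** Let $U$ be uniform on the unit sphere of $\mathbb R^d$, $d\ge2$. Let $a,b$ be unit vectors at angle $\theta\in[0,\pi]$. For all real $\alpha,\beta$,

$$\Pr\big(\langle U,a\rangle\ge\alpha,\ \langle U,b\rangle\ge\beta\big)=F(\alpha,\beta,\theta).$$

The idea is that when two arcs of a circle slide apart, their overlap shrinks at unit speed while their chords cross, and is constant otherwise.

*Proof.* Take $a=(1,0,\dots,0)$ and $b=(\cos\theta,\sin\theta,0,\dots,0)$. At $\theta=\pi$ the events are $\{U_1\ge\alpha\}$ and $\{U_1\le-\beta\}$. They are disjoint or they cover the sphere, so their intersection has probability $(Q(\alpha)+Q(\beta)-1)_+$.

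Write $(U_1,U_2)=R(\cos\Psi,\sin\Psi)$. By rotation invariance, $\Psi$ is uniform and independent of $R$. The required probability is therefore $\mathbb E\,L(\theta)/2\pi$, where $L(\theta)$ is the length of

$$\{\psi \bmod 2\pi:\ R\cos\psi\ge\alpha,\ R\cos(\psi-\theta)\ge\beta\}.$$

We claim that for each fixed $R>0$,

$$L(\theta)-L(\pi)=\int_\theta^\pi\mathbf 1\{q(\varphi)<R^2\}\,d\varphi,\qquad q(\varphi)=\beta^2+\frac{(\alpha-\beta\cos\varphi)^2}{\sin^2\varphi}.\tag{5}$$

If $|\beta|>R$, both sides vanish. Otherwise write $\beta=R\cos\gamma$ with $\gamma\in[0,\pi]$, and put $f(\psi)=\mathbf 1\{R\cos\psi\ge\alpha\}$. Then $L(\theta)=\int_{\theta-\gamma}^{\theta+\gamma}f$, so

$$L(\theta)-L(\pi)=\int_\theta^\pi\big[f(\varphi-\gamma)-f(\varphi+\gamma)\big]\,d\varphi.$$

Now $R\cos(\varphi\mp\gamma)=\beta\cos\varphi\pm\sqrt{R^2-\beta^2}\,\sin\varphi$. Apart from the finitely many $\varphi$ with $R\cos(\varphi-\gamma)=\alpha$, the bracket is thus the indicator of

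$$|\alpha-\beta\cos\varphi|<\sqrt{R^2-\beta^2}\,\sin\varphi .$$

This inequality says $q(\varphi)<R^2$, which proves (5).

Take expectations in (5). Since $q(\varphi)$ is the argument of $G$ in the definition of $F$, it remains to check the standard fact $\Pr(R^2>q)=G(q)$. This is clear for $q\ge1$. For $0\le q<1$, write $U=g/\|g\|$ with $g$ standard Gaussian, and put $\tau=q/(1-q)$ and $W=\sum_{k\ge3}g_k^2$. Since $g_1^2+g_2^2$ is exponential with mean 2,

$$\Pr(R^2>q)=\Pr(g_1^2+g_2^2>\tau W)=\mathbb E\,e^{-\tau W/2}=(1+\tau)^{-(d-2)/2}=G(q).\qquad∎$$

The case $a=b$, $\alpha=\beta\ge0$ also evaluates $Q$:

$$Q(\alpha)=1-Q(-\alpha)=\frac1\pi\int_0^{\pi/2}G(\alpha^2\sec^2\psi)\,d\psi .$$

## 5. Proof of Theorem B

**The probabilities.** Let $x_k$ be at swap distance $r$ from $x_c$. Write $x_k=u_rx_c+\kappa_ra_k$, where $a_k$ is a unit vector in $\{\mathbf 1,x_c\}^\perp$, arbitrary if $\kappa_r=0$. Then $\langle Y,x_k\rangle=\rho u_r+\kappa_r\sqrt{1-\rho^2}\,\langle U,a_k\rangle$, so

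$$E_k:=\{\langle Y,x_k\rangle\ge t\}=\{\langle U,a_k\rangle\ge\alpha_r\}.$$

The conventional values $\alpha_r=-2$ and $\alpha_r=2$ give the sure and the impossible event, as they should. Thus $\Pr(E_k)=Q(\alpha_r)$.

Let $x_l$ be at distance $s$ from $x_c$ and at distance $w$ from $x_k$. Then $u_w=u_ru_s+\kappa_r\kappa_s\langle a_k,a_l\rangle$, and the lemma gives

$$\Pr(E_k\cap E_l)=F\big(\alpha_r,\alpha_s,\theta(r,s,w)\big).\tag{6}$$

This includes $\kappa_r\kappa_s=0$, because one threshold is then $\pm2$ and the probability in the lemma does not depend on the angle.

**The counts.** A set at swap distance $r$ from $A_c$ is specified by the $r$ elements added, chosen among $m_0$, and the $r$ elements removed, chosen among $m_1$. There are $\binom{m_0}r\binom{m_1}r$ such sets. This proves (3).

An $m$-element set has $M_m(r,s,i)$ ordered pairs of subsets of sizes $r,s$ that share $i$ elements, since such a pair divides it into cells of sizes $i$, $r-i$, $s-i$ and $m-r-s+i$.

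Hence exactly $M_{m_0}(r,s,i)M_{m_1}(r,s,j)$ ordered pairs $(A_k,A_l)$ lie at distances $r,s$ from $A_c$ and share $i$ added and $j$ removed elements. Each such pair has

$$w=\tfrac12\big[(r+s-2i)+(r+s-2j)\big]=r+s-i-j.$$

Finally, $\mathbb E\,p(Y,t)^2=N^{-2}\sum_{k,l}\Pr(E_k\cap E_l)$. Inserting (6) and these counts proves (4). ∎

## 6. Recovering the statements of [1]

**Theorem 7.** Take $d\lambda=v(t)h(\langle z,x'\rangle)\,d\sigma(z)\,dt$. We need only check that $\lambda$ is finite. For $d\ge2$, the variable $\langle z,x'\rangle$ has a bounded density, proportional to $(1-s^2)^{d/2-1}$. So it suffices that $v,h$ be nonnegative and in $L_1$, which is weaker than the hypothesis in [1].

For $d=1$ that density is unbounded. Finiteness of $\lambda$ is then exactly what is needed for the kernel to be real-valued, as the statement in [1] presupposes. Indeed, $K$ is bounded by the total mass of $\lambda$, while

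$$K(x,x)+K(-x,-x)\ge\int_{-1}^0v(t)\,dt\int h(\langle z,x'\rangle)\,d\sigma(z).$$

**Theorem 8.** Take $\lambda=\operatorname{law}(Y)\otimes\delta_t$ in (2). This covers all $\rho,t\in[-1,1]$.

Avoiding the limit also settles a boundary case. Suppose $m_0=m_1$, $x_k=-x_c$ and $t=-\rho$. Then $E_k$ is sure at latitude $\rho$ and impossible at every larger latitude. Averaging over $[\rho,\rho+\eta]$ and letting $\eta\downarrow0$, as in Lemma 8 of [1], loses this term. Identity (2) retains it.

**Theorem 3.** Take $\lambda=\sigma\otimes\delta_t$ in (1). Here $\int K(x,y)\,d\sigma(x)=\sigma(C(y,t))^2$, which does not depend on $y$. So the last two terms of (1) combine to minus the squared cap volume.

**Theorems 5 and 6, and Lemmas 2 and 3.** The quantities $P_1$ and $P_2$ of [1] are by definition $\Pr(E_k)$ and $\Pr(E_k\cap E_l)$. Section 5 evaluates both for all parameter values, and (3) is Theorem 5.

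Since $M_m(r,s,i)=\binom mi\binom{m-i}{r-i}\binom{m-r}{s-i}$, the coefficient in Theorem 6 is

$$c(r,s,w)=\sum_{i+j=r+s-w}M_{m_0}(r,s,i)\,M_{m_1}(r,s,j).$$

The ranges of $i,j$ give $|r-s|\le w\le\min(r+s,\underline m,n-r-s)$, as in [1]. The four summands of Theorem 6 are the parts of (4) with, respectively:

1. $r=s=0$;
2. exactly one of $r,s$ equal to zero;
3. $r=s\ge1$ and $w=0$;
4. $r,s,w\ge1$.

For $d=1$, only the angles $0$ and $\pi$ occur. Section 5 then applies unchanged with $F(\alpha,\beta,0)=\min(Q(\alpha),Q(\beta))$ and $F(\alpha,\beta,\pi)=(Q(\alpha)+Q(\beta)-1)_+$.

**A check.** Take $m_0=m_1=2$ and $\rho=t=1/\sqrt5$. The six points form an octahedron, and $(\alpha_0,\alpha_1,\alpha_2)=(-2,\frac12,2)$. The values of $F(\frac12,\frac12,\theta)$ at $\theta=0,\frac\pi2,\pi$ are $\frac13,\frac1{12},0$. Formula (4) gives

$$36\,\mathbb E\,p^2=1+8\cdot\tfrac13+4\cdot\tfrac13+8\cdot\tfrac1{12}=\tfrac{17}3 .$$

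Directly, the cap contains $x_c$ and those equatorial vertices within angle $\pi/3$ of $U$. So $6p$ equals 2 with probability $\frac23$ and 3 with probability $\frac13$. Its second moment is again $\frac{17}3$.
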